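\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Th}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Le}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\p}{\partial}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{\bf A short proof of uniform exponential growth for relatively hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-10mm}

\noindent
{\small {\bf Abstract.}
We give a short proof of Xie's theorem that every relatively hyperbolic group which is not virtually cyclic has uniform exponential growth. The usual study of axes is replaced by an estimate for midpoints and a count made at the center of an ideal triangle.}

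\section{Introduction}

For a group $G$ with a finite generating set $S$, write $S(n)$ for the set of elements of word length at most $n$, and put $\omega(G,S)=\lim_{n\to\infty}|S(n)|^{1/n}$. The group has \emph{uniform exponential growth} when the infimum $\omega(G)$ of these numbers, over all finite generating sets, exceeds $1$.

Exponential growth need not be uniform, as J.~Wilson showed (\cite{W}). R.~Sauer and E.~Schesler recently found an acylindrically hyperbolic example (\cite{SS}). Uniformity does hold for non-elementary hyperbolic groups (\cite{K}) and for non-elementary geometrically finite groups of isometries of pinched Hadamard manifolds (\cite{AN}). This paper gives a new proof of the following common generalization, due to X.~Xie (\cite{X}).

\begin{Th}\label{main}
If a relatively hyperbolic group $G$ has no cyclic subgroup of finite index, then $\omega(G)>1$.
\end{Th}

We use the same definition of relative hyperbolicity as \cite{X}, so $G$ acts on a proper $\delta$-hyperbolic space $X$ and is geometrically finite on $\p X$. Torsion is allowed, and nothing is assumed about the growth of the parabolic subgroups. Apart from basic properties of $\p X$, we quote two structural facts, neither of which concerns growth or generating sets. They are B.~Bowditch's invariant system of horoballs (Proposition \ref{horo}) and the classification of elementary groups (Proposition \ref{elem}).

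Xie's proof takes a short hyperbolic element from a result of M.~Koubi, bounds the overlap of its axis with a translate, and plays Ping-Pong with high powers. The shortest earlier route that we know combines \cite[Lemma 5.3]{X} with two results of E.~Breuillard and K.~Fujiwara. The first, \cite[Theorem 1.4]{BF}, produces a hyperbolic element by way of a Helly-type theorem. (Koubi's argument does this by minimizing displacement and applying a local-to-global criterion; see \cite[Section 3]{CJY}.) The second, \cite[Section 11]{BF}, produces a free semigroup by projecting to invariant quasi-geodesics; see also \cite{BCGS}. The argument below needs no axes, quasi-geodesics, projections or translation lengths, and never has to show that an element is hyperbolic.

It has two steps.\newline
Step 1: There is an integer $N$, independent of $S$, such that some $h\in S(2N)$ moves every point of $X$ by more than $8\delta$. This comes from one lemma about midpoints. See Proposition \ref{step1}.\newline
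Step 2: Three short conjugates of $h$ fix three distinct points of $\p X$. Viewing them from the center of this triple gives $\omega(G,S)\ge 2^{1/(2N+4)}$. See Proposition \ref{step2}.

The division into two steps follows \cite{K}, \cite{AN} and \cite{X}. The use of horoballs in Lemma \ref{few} is Xie's; we combine it with the familiar device of counting the elements of a ball. Lemma \ref{serre} is a coarse form of Serre's lemma for trees (\cite[I.6]{S}), where midpoints are a classical tool. As a statement it is known (\cite{K}, \cite[Theorem 1.4]{BF}). E.~Oreg\'on-Reyes (\cite{O}) earlier derived related estimates directly from the four-point inequality. Our contributions are the midpoint proof of Lemma \ref{serre} and the three-element variant of Ping-Pong in Lemma \ref{three}. Xie's method also yields a free subgroup with short generators. This is not part of Theorem \ref{main}, and we do not construct one.

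\medskip
\noindent
{\bf Notation:} An isometry $g$ \emph{$r$-fixes} a point $x$ if $d(x,gx)\le r$. A \emph{midpoint} of $x$ and $x'$ is a point at distance $d(x,x')/2$ from each of them. Finite groups count as virtually cyclic.

\section{Relatively hyperbolic groups and their horoballs}

This section contains the definition and the two quoted facts. A full account is in \cite{B1}.

Let $G$ act properly discontinuously by isometries on a proper geodesic hyperbolic space $X$. Then $G$ acts on $\p X$ as a convergence group, meaning that the action on distinct triples is properly discontinuous. An element of infinite order with exactly two fixed points in $\p X$ is called \emph{hyperbolic}. An infinite subgroup with a fixed point in $\p X$ and no hyperbolic element is called \emph{parabolic}. A point $\xi\in\p X$ is \emph{bounded parabolic} if its stabilizer is parabolic and acts properly and cocompactly on $\p X\setminus\{\xi\}$. It is \emph{conical} if there are $g_n\in G$ and $\zeta\ne\eta$ in $\p X$ with $g_n\xi\to\zeta$ and $g_n\xi'\to\eta$ whenever $\xi'\ne\xi$.

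\begin{Def}\label{rel}
The group $G$ is \emph{hyperbolic relative to} a family $\mathcal G$ of finitely generated proper subgroups if it has an action as above in which every point of $\p X$ is conical or bounded parabolic, and $\mathcal G$ is the family of maximal parabolic subgroups.
\end{Def}

The requirement $G\notin\mathcal G$ is implicit in \cite{X}, where it is used in the proof of Lemma 5.3. Without it, Wilson's groups would qualify, being hyperbolic relative to themselves. From now on $G$ and $X$ are as in Definition \ref{rel}, and $\Pi$ is the set of bounded parabolic points.

\begin{Prop}[{\cite[Proposition 6.13]{B1}}]\label{horo}
For every $r>0$ there are horoballs $B_\xi\subset X$, $\xi\in\Pi$, such that:\newline
\emph{(1)} $d(B_\xi,B_\eta)\ge r$ whenever $\xi\ne\eta$;\newline
\emph{(2)} $gB_\xi=B_{g\xi}$ for all $g\in G$ and $\xi\in\Pi$;\newline
\emph{(3)} $G$ acts cocompactly on $Y=X\setminus\bigcup_{\xi\in\Pi}\operatorname{int}(B_\xi)$.
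\end{Prop}

We use nothing about the sets $B_\xi$ beyond these three properties.

\begin{Prop}[{\cite[Section 2]{T}; see also \cite{B2}}]\label{elem}
A subgroup of $G$ that preserves a set of one or two points of $\p X$ is virtually cyclic or parabolic.
\end{Prop}

For the rest of the paper we assume that $G$ is not virtually cyclic. Thus \emph{$G$ is infinite, and every $G$-orbit in $\p X$ has at least three points.}

\section{Gromov products and midpoints}

In this section we fix $\delta$ and estimate how far an isometry moves a midpoint.

The Gromov product of $a,b\in X$ at $y\in X$ is
\[
(a|b)_y=\tfrac12\bigl(d(a,y)+d(b,y)-d(a,b)\bigr).
\]
For $a,b\in X\cup\p X$ it is the supremum of $\liminf_{i,j}(a_i|b_j)_y$ over all sequences $a_i\to a$, $b_j\to b$ in $X$. In particular $(\xi|\xi)_y=\infty$ for $\xi\in\p X$. We choose $\delta>0$ so large that
\begin{equation}\label{hyp}
(a|c)_y\ge\min\{(a|b)_y,(b|c)_y\}-\delta
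\qquad(a,b,c\in X\cup\p X,\ y\in X),
\end{equation}
and that any three distinct points $\xi_1,\xi_2,\xi_3\in\p X$ have a \emph{center}, that is, a point $y\in X$ with
\begin{equation}\label{center}
(\xi_i|\xi_j)_y\le\delta\qquad(i\ne j).
\end{equation}
Both properties are standard (\cite[III.H.3]{BH}, \cite[Chapter 2]{CDP}); for $y$ one takes a point uniformly close to all three sides of an ideal triangle. For points of $X$, inequality \eqref{hyp} can be rewritten as the four-point inequality
\begin{equation}\label{four}
d(a,c)+d(b,y)\le\max\{d(a,b)+d(c,y),\ d(b,c)+d(a,y)\}+2\delta.
\end{equation}

\begin{Le}\label{mid}
Let $m$ be a midpoint of $x,x'\in X$, let $D=d(x,x')$, and let $g$ be an isometry of $X$.\newline
\emph{(1)} We have $d(m,gm)\le\diam\{x,x',gx,gx'\}-D+4\delta$.\newline
\emph{(2)} Let $r\ge8\delta$. Suppose that $d(x,gx)\le D+r$, and that $g$ $r$-fixes a point $p$ with $|d(p,x)-d(p,x')|\le2r$. Then $g$ $10r$-fixes $m$.
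\end{Le}

\begin{proof}
(1) By \eqref{four}, every $z\in X$ satisfies
\[
d(m,z)\le\max\{d(x,z),d(x',z)\}-D/2+2\delta.
\]
Take $z=gm$. Then bound $d(gm,x)$ and $d(gm,x')$ by the same inequality for the midpoint $gm$ of $gx$ and $gx'$.

(2) Applying $g$ to a point changes its distance from $p$ by at most $r$. So the distances from $p$ to the four points
\[
x',\quad x,\quad gx,\quad gx'
\]
differ pairwise by at most $4r$. By \eqref{four} with $y=p$, any three points $a,b,c$ of this list satisfy
\[
d(a,c)\le\max\{d(a,b),d(b,c)\}+4r+2\delta.
\]
Consecutive points of the list are at most $D+r$ apart. Using the last inequality twice, we see that the list has diameter at most $D+9r+4\delta$. Now (1) gives $d(m,gm)\le9r+8\delta\le10r$.
\end{proof}

\section{Growth from three elements}

Here we show that one short element with large displacement forces growth at a definite rate.

\begin{Prop}\label{step2}
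Let $S$ be a finite generating set of $G$, and suppose that $h\in S(k)$ satisfies $d(x,hx)>8\delta$ for all $x\in X$. Then $\omega(G,S)\ge2^{1/(k+4)}$.
\end{Prop}

\subsection{Ping-Pong at the center of a triangle}

Three directions leave the center of an ideal triangle. An isometry can repel from at most one of them, so it carries the other two into its own attracting direction. The next lemma makes this precise.

\begin{Le}\label{three}
Let $\xi_1,\xi_2,\xi_3\in\p X$ be distinct points with center $y$. For $i=1,2,3$, let $h_i$ be an isometry with $h_i\xi_i=\xi_i$ and $d(y,h_iy)>8\delta$. Then for every $n$, the products of $n$ elements of $\{h_1^{\pm1},h_2^{\pm1},h_3^{\pm1}\}$ include at least $2^n$ distinct isometries.
\end{Le}

\begin{proof}
All Gromov products are taken at $y$. For $z\in X$ the definition gives $(h_iz|h_iy)+(z|h_i^{-1}y)=d(y,h_iy)$. Let $z$ tend to $\eta\in\p X$ along a sequence for which both terms converge. We obtain
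\begin{equation}\label{sum}
(h_i\eta|h_iy)+(\eta|h_i^{-1}y)>8\delta\qquad(\eta\in\p X).
\end{equation}
The same holds with $h_i^{-1}$ in place of $h_i$. Taking $\eta=\xi_i$ shows that, after inverting $h_i$ if necessary, we may assume
\begin{equation}\label{toward}
(\xi_i|h_iy)>4\delta.
\end{equation}

By \eqref{hyp} and \eqref{center}, a point $z\in X\cup\p X$ can satisfy $(z|\xi_j)>2\delta$ for at most one $j$. In particular the three sets
\[
V_j=\{\eta\in\p X:(\eta|\xi_j)>3\delta\}
\]
are disjoint. Also, for each $i$ there are two indices $j$ with $(h_i^{-1}y|\xi_j)\le2\delta$. For these indices $h_iV_j\subset V_i$. Indeed, if $\eta\in V_j$, then $(\eta|h_i^{-1}y)\le3\delta$ by \eqref{hyp}. Hence $(h_i\eta|h_iy)>5\delta$ by \eqref{sum}, and so $(h_i\eta|\xi_i)>3\delta$ by \eqref{toward} and \eqref{hyp}.

Let $W_n$ be the set of products of $n$ elements of $\{h_1,h_2,h_3\}$, with $W_0=\{id\}$, and put $F_n=\{w\xi_j:w\in W_n,\ 1\le j\le3\}$. Then $\xi_i\in F_0\cap V_i$, and $h_i$ maps the union of two of the disjoint sets $F_n\cap V_j$ injectively into $F_{n+1}\cap V_i$. By induction $|F_n\cap V_i|\ge2^n$ for every $i$. Therefore $3|W_n|\ge|F_n|\ge3\cdot2^n$.
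\end{proof}

\subsection{Three conjugates}

\begin{proof}[Proof of Proposition \ref{step2}]
The element $h$ has infinite order. Otherwise, choose $x,x'$ at maximal distance in a finite $\langle h\rangle$-orbit; by Lemma \ref{mid}(1), $h$ would $4\delta$-fix their midpoint. Since the action is proper, a subsequence of any orbit $(h^nx)_{n\ge1}$ converges to a point $\xi\in\p X$. As $d(h^{n+1}x,h^nx)$ is constant, $h\xi=\xi$.

The sets $\{\xi\}\subset S(1)\xi\subset S(2)\xi\subset\cdots$ increase strictly until they fill the orbit $G\xi$, which has at least three points. So there are $u_1,u_2,u_3\in S(2)$ for which the points $\xi_i=u_i\xi$ are distinct. The conjugate $h_i=u_ihu_i^{-1}\in S(k+4)$ fixes $\xi_i$ and moves every point of $X$ by more than $8\delta$. Lemma \ref{three} gives $|S((k+4)n)|\ge2^n$ for all $n$.
\end{proof}

\section{Existence of elements with large displacement}

It remains to supply the element $h$.

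\begin{Prop}\label{step1}
There is an integer $N\ge1$ such that, for every finite generating set $S$ of $G$, some $h\in S(2N)$ satisfies $d(x,hx)>8\delta$ for all $x\in X$.
\end{Prop}

We deduce this from two lemmas.

\begin{Le}\label{serre}
Let $T$ be a nonempty finite set of isometries of $X$. Suppose that each of the isometries $s$ and $st$, for $s,t\in T$, $8\delta$-fixes some point. Then a single point is $1600\delta$-fixed by all elements of $T$.
\end{Le}

\begin{proof}
We first treat a pair $s,t\in T$. Let $x$ be $8\delta$-fixed by $t$, and let $m$ be a midpoint of $x$ and $x'=sx$. Let $g$ be $s$ or $st$. In both cases $d(gx,x')\le8\delta$, so $d(x,gx)\le d(x,x')+8\delta$. If $p$ is $8\delta$-fixed by $g$, then
\[
|d(p,x)-d(p,x')|=|d(gp,gx)-d(p,x')|\le16\delta.
\]
By Lemma \ref{mid}(2) with $r=8\delta$, both $s$ and $st$ $80\delta$-fix $m$. Hence $d(m,tm)=d(sm,stm)\le160\delta$. Thus any two elements of $T$ $160\delta$-fix a common point.

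Now take any $x\in X$, choose $s\in T$ with $d(x,sx)$ maximal, and let $m$ be a midpoint of $x$ and $x'=sx$. Given $t\in T$, let $p$ be $160\delta$-fixed by $s$ and $t$. Then $d(x,tx)\le d(x,x')$ and
\[
|d(p,x)-d(p,x')|=|d(sp,x')-d(p,x')|\le160\delta.
\]
By Lemma \ref{mid}(2) with $r=160\delta$, the element $t$ $1600\delta$-fixes $m$. The point $m$ does not depend on $t$.
\end{proof}

\begin{Le}\label{few}
There is an integer $N\ge1$ such that every generating set $T$ of $G$ whose elements $1600\delta$-fix a common point has at most $N$ elements.
\end{Le}

\begin{proof}
Apply Proposition \ref{horo} with $r=1601\delta$, and choose a nonempty compact set $K\subset X$ with $Y\subset GK$. Let $N$ be the number of $g\in G$ with $d(K,gK)\le1600\delta$. It is finite because $X$ and the action are proper.

Suppose that all elements of $T$ $1600\delta$-fix $m$. If $m\in B_\xi$, then $d(B_\xi,B_{t\xi})<r$ and so $t\xi=\xi$ for all $t\in T$. This is impossible, since $G$ fixes no point of $\p X$. Hence $m\in Y$, and $\gamma m\in K$ for some $\gamma\in G$. All elements of $\gamma T\gamma^{-1}$ $1600\delta$-fix $\gamma m$, so $|T|\le N$.
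\end{proof}

\begin{proof}[Proof of Proposition \ref{step1}]
Take $N$ from Lemma \ref{few}. Since $G$ is infinite, the generating set $T=S(N)$ has at least $N+1$ elements. So no point is $1600\delta$-fixed by all of them. By Lemma \ref{serre}, some element of $S(2N)$ $8\delta$-fixes no point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Propositions \ref{step1} and \ref{step2} give $\omega(G,S)\ge2^{1/(2N+4)}$ for every finite generating set $S$, and $N$ does not depend on $S$.
\end{proof}

\begin{remark}
Let $H<G$ be finitely generated and neither virtually cyclic nor parabolic. By Proposition \ref{elem}, the proof applies unchanged to generating sets of $H$, with the same $N$. Thus $\omega(H)\ge2^{1/(2N+4)}$. This recovers the extension of Xie's theorem to subgroups obtained in \cite{CJY}, \cite{F} and \cite{KLN}.
\end{remark}

\end{document}
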